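\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Endomorphisms of power series fields via Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that for any field $k$ of characteristic $p$, the completed algebraic closure of $k((t))$ has a continuous $k$-linear endomorphism which is not surjective. This result is due to Matignon--Reversat and, independently, Kedlaya--Temkin. The proof consists of two estimates on the series $\sum_{n \geq 1} t^{-n/p^{n^2}}$: one bounds a ramification index by a degree, and the other is a single step of Newton's method.
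\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question, in which the field $k$ carries the trivial absolute value.

\begin{question} \label{Q:surjective}
Let $K$ be a completed algebraic closure of $k((t))$. Must a continuous $k$-linear field homomorphism $K \to K$ be surjective?
\end{question}

Of course, one is mainly interested in homomorphisms which are bijective on the value group and on the residue field; for $K$ as above, both conditions are automatic. The answer is yes in characteristic $0$ \cite[Remark~3.3]{KT}. Our purpose is to give a simple proof that it is no in every other case. From now on, $p$ denotes a prime.

\begin{theorem}[{\cite[Th\'eor\`eme~2]{MR}, \cite[Theorem~1.2]{KT}}] \label{T:main}
For every field $k$ of characteristic $p$, a completed algebraic closure $K$ of $k((t))$ admits a continuous $k$-linear field homomorphism $\tau: K \to K$ which is not surjective.
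\end{theorem}

We obtain $\tau$ from the generalized power series
\[
x = \sum_{n=1}^\infty t^{-n/p^{n^2}}.
\]
Two features of the exponents come into play.
\begin{itemize}
\item
The ratios of consecutive denominators are unbounded. As in Liouville's construction of transcendental numbers, this keeps $x$ away from all elements algebraic over $k((t))$.
\item
The numerators are unbounded. By Newton's method, this makes $t$ a limit of elements algebraic over $k(x)$.
\end{itemize}
Hence the completed algebraic closure of $k((x^{-1}))$, which is a copy of $K$, strictly contains $K$.

Kedlaya and Temkin used Theorem~\ref{T:main} to settle a question of Fargues and Fontaine about the tilting functor $F \mapsto F^\flat$ on perfectoid fields. For the reader's convenience, we include their deduction.

\begin{theorem}[{\cite[Theorem~1.3]{KT}}] \label{T:untilt}
Some perfectoid field $C$ satisfies $C^\flat \cong \CC_p^\flat$ although $C$ and $\CC_p$ are not isomorphic as topological fields.
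\end{theorem}

We end the introduction with a comparison to earlier proofs. The theorem of Matignon and Reversat \cite{MR} allows more general valued base fields, which we do not treat; for its relation to Theorem~\ref{T:main} we follow the accounts in \cite{KT, T}. The argument closest to ours is the shorter one of Kedlaya and Temkin \cite{KT}. We take two ideas from it: to adjoin a sum of monomials whose exponents are bounded and have $p$-power denominators, and to raise a partial sum to a $p$-power so that only its last term survives differentiation. In \cite{KT}, the new element is shown to define a Berkovich point of type 4 by means of the automata-theoretic description of algebraic generalized power series. The element $t$ is then recovered by means of completed K\"ahler differentials and a nonvanishing theorem of Cohen--Temkin--Trushin. A later proof of Temkin \cite[\S 5.2]{T} also rests on completed differentials, together with a construction of very wildly ramified extensions. Here the choice of exponents reduces the first step to the inequality between ramification index and degree, and the second step needs only the logarithmic derivative of a polynomial (Lemma~\ref{L:Newton}).

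\section{Analytic fields and approximate roots}

We begin with some notation and two standard lemmas. An \emph{analytic field} is a field which is complete for a nonarchimedean absolute value. We use three textbook facts about an analytic field $F$ \cite[Chapter~3]{BGR}: its absolute value extends uniquely to each algebraic extension; the completion of its algebraic closure is algebraically closed; and each finite extension $E/F$ satisfies $[|E^\times| : |F^\times|] \leq [E:F]$.

\begin{defn}
Let $k((t^\QQ))$ be the field of \emph{Hahn series}, that is, formal sums $\sum_{i \in \QQ} c_i t^i$ with $c_i \in k$ and well-ordered support (see \cite{P}). Fix a real number $|t| \in (0,1)$. Then $k((t^\QQ))$ is an analytic field, the absolute value of a nonzero series being $|t|^i$ for $i$ the least element of its support. Let $\Omega$ be any algebraically closed analytic field extending $k((t^\QQ))$.

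For $y \in \Omega$ with $|y|>1$, the closure of $k(y)$ in $\Omega$ is the Laurent series field $k((y^{-1}))$. Let $K_y$ be the closure in $\Omega$ of the set of elements algebraic over $k((y^{-1}))$. This is a completed algebraic closure of $k((y^{-1}))$.
\end{defn}

\begin{lemma} \label{L:copies}
Let $y,z \in \Omega$ have absolute value greater than $1$.
\begin{enumerate}
\item[(a)]
If $z \in K_y$, then $K_z \subseteq K_y$.
\item[(b)]
There is a $k$-linear isomorphism of topological fields $K_y \to K_z$ taking $y$ to $z$. It is an isometry if $|y| = |z|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $K_y$ is complete and algebraically closed. For (b), write $|z| = |y|^c$ with $c>0$. Substituting $z$ for $y$ gives an isomorphism $k((y^{-1})) \to k((z^{-1}))$ which raises absolute values to the power $c$. Extend it to the algebraic closures. By uniqueness of the extended absolute value, it still raises absolute values to the power $c$, so it passes to the completions.
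\end{proof}

The next lemma says that a polynomial always has a root within one Newton step of a given point. Unlike Hensel's lemma, it has no smallness hypothesis.

\begin{lemma} \label{L:Newton}
If $P \in \Omega[T]$ and $u \in \Omega$ satisfy $P'(u) \neq 0$, then $P$ has a root $b \in \Omega$ with
\[
|u-b| \leq |P(u)/P'(u)|.
\]
\end{lemma}
\begin{proof}
If $P(u) = 0$, take $b=u$. Otherwise $P'(u)/P(u) = \sum_b 1/(u-b)$, where $b$ runs over the roots of $P$ with multiplicity. By the ultrametric inequality, some summand has absolute value at least that of the sum.
\end{proof}

\section{Proofs and examples}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $u = t^{-1}$ and identify $K$ with $K_u$. Put $q_n = p^{n^2}$ for $n \geq 0$. The positive numbers $n/q_n$ for $n \geq 1$ are strictly decreasing, so we may form the Hahn series and its partial sums
\[
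x = \sum_{i=1}^\infty u^{i/q_i}, \qquad x_n = \sum_{i=1}^n u^{i/q_i}.
\]
They satisfy
\begin{equation} \label{eq:tail}
|x - x_{n-1}| = |u|^{n/q_n} > 1 \qquad (n \geq 1);
\end{equation}
in particular, $|x|>1$. In the next two paragraphs, $n$ runs over the positive integers not divisible by $p$.

We first show that $x \notin K_u$. Otherwise, there is an element $a$ of some finite degree $d$ over $k((t))$ with $|x-a| \leq 1$, and then $|a - x_{n-1}| = |u|^{n/q_n}$ by \eqref{eq:tail}. The field $F = k((t^{1/q_{n-1}}))$ contains $x_{n-1}$, and its value group is generated by $|u|^{1/q_{n-1}}$. As $p \nmid n$, the class of $|a - x_{n-1}|$ in $|F(a)^\times|/|F^\times|$ has order $q_n/q_{n-1} = p^{2n-1}$. Hence $p^{2n-1} \leq [F(a):F] \leq d$, which is false for large $n$.

We next show that $u \in K_x$. Consider the polynomial
\[
P_n(T) = \sum_{i=1}^n T^{i q_n/q_i} - x^{q_n} \in k(x)[T].
\]
Since we are in characteristic $p$, we have $P_n(u) = (x_n - x)^{q_n}$. Moreover, the exponents $iq_n/q_i$ with $i<n$ are divisible by $p$, so $P_n'(T) = nT^{n-1}$. By \eqref{eq:tail},
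\[
|P_n(u)| = |u|^{(n+1)/p^{2n+1}} \leq |u|, \qquad |P_n'(u)| = |u|^{n-1}.
\]
Lemma~\ref{L:Newton} gives a root $b_n$ of $P_n$ with $|u - b_n| \leq |u|^{2-n}$. The $b_n$ are algebraic over $k(x)$ and converge to $u$, so $u \in K_x$.

By Lemma~\ref{L:copies}(a), we therefore have $K_u \subsetneq K_x$. Let $\tau$ be this inclusion followed by an isomorphism $K_x \to K_u$ from Lemma~\ref{L:copies}(b). Then $\tau$ is continuous and $k$-linear, and it is not surjective.
\end{proof}

\begin{remark} \label{R:isometry}
The same proof yields isometric examples which move $t$ as little as we please. Take $n \geq 2$ not divisible by $p$. Then $|b_n| = |u|$, and the equation $P_n(b_n) = 0$ shows that $x^{q_n} \in k[b_n]$. Hence $K_{b_n} = K_x$ by Lemma~\ref{L:copies}(a). By Lemma~\ref{L:copies}(b), we may define $\tau$ using an isometric isomorphism $K_x \to K_u$ which takes $b_n$ to $u$. Then $|\tau(u) - u| = |u - b_n| \leq |u|^{2-n}$, that is, $|\tau(t) - t| \leq |t|^n$.
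\end{remark}

\begin{example}
Our series may be viewed as a variant of the classical series $y = \sum_{n \geq 1} u^{1/p^n}$ of Chevalley and Abhyankar. The latter satisfies $y^p - y = u$, so $K_y = K_u$. Passing from $y$ to $x$, we have spread out the denominators in order to leave $K_u$, and increased the numerators in order to retain an approximate form of the relation $u \in k[y]$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:untilt}]
We follow \cite{KT}, using two facts about tilting. First, $\CC_p$ is perfectoid and $\CC_p^\flat$ is a completed algebraic closure of $\FF_p((t))$ \cite[Example~1.3.5, Theorem~1.5.6]{K}. Second, for a perfectoid field $F$, tilting is an equivalence from perfectoid fields over $F$ to perfectoid fields over $F^\flat$ \cite[Theorem~5.2, Lemma~5.21]{S}.

Take $k = \FF_p$ and identify $\CC_p^\flat$ with $K_u$. The proper extension $K_x/K_u$ is then the tilt of a proper extension $C/\CC_p$ of perfectoid fields, and $C^\flat \cong K_x \cong \CC_p^\flat$ (isometrically, by Remark~\ref{R:isometry}). The elements algebraic over $\QQ$ are dense in $\CC_p$. They are not dense in $C$, as they all lie in the proper closed subfield $\CC_p$. Thus $C$ and $\CC_p$ are not isomorphic as topological fields.
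\end{proof}

\begin{thebibliography}{9}

\bibitem{BGR}
S. Bosch, U. G\"untzer, and R. Remmert, \emph{Non-Archimedean Analysis}, Grundlehren Math. Wiss. 261, Springer, Berlin, 1984.

\bibitem{K}
K.S. Kedlaya, New methods for $(\varphi,\Gamma)$-modules, \emph{Res. Math. Sci.} \textbf{2} (2015), article 20.

\bibitem{KT}
K.S. Kedlaya and M. Temkin, Endomorphisms of power series fields and residue fields of Fargues-Fontaine curves, \emph{Proc. Amer. Math. Soc.} \textbf{146} (2018), 489--495.

\bibitem{MR}
M. Matignon and M. Reversat, Sous-corps ferm\'es d'un corps valu\'e, \emph{J. Algebra} \textbf{90} (1984), 491--515.

\bibitem{P}
B. Poonen, Maximally complete fields, \emph{Enseign. Math.} \textbf{39} (1993), 87--106.

\bibitem{S}
P. Scholze, Perfectoid spaces, \emph{Publ. Math. IH\'ES} \textbf{116} (2012), 245--313.

\bibitem{T}
M. Temkin, Topological transcendence degree, \emph{J. Algebra} \textbf{568} (2021), 35--60; arXiv:1610.09162.

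\end{thebibliography}

\end{document}
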